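\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cx}{\le_{\mathrm{cx}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\begin{document}

\title[Kesten's theorem in every dimension]{Convex Bodies and Kesten's Theorem\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kesten's theorem determines the irrational strips in the plane whose integer points can be moved onto a lattice by a bounded displacement. We solve the same problem for slabs in every dimension, with no hypothesis on the slope or the width. The best rational approximations of the slope prescribe a sequence of operations that shrink a convex body, and a bounded displacement exists exactly when some ball survives all of them. We also give an exact criterion for finite unions of parallel slabs, the setting of Oren's theorem.
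\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/\Z$, and write $\|t\|$ for the distance from $t\in\R$ to the nearest integer. Given an irrational $\alpha$ and an interval $I\subset\T$ of length $\ell$, consider the \emph{local discrepancy}
\[
D(N)=\#\{0\le n<N: x+n\alpha\in I\}-N\ell .
\]
Hecke and Ostrowski \cite{Hecke,Ostrowski} found a countable family of lengths for which $D$ is bounded. Confirming a conjecture of Erd\H os and Sz\"usz, Kesten \cite{Kesten} showed that there are no others.

\begin{theorem}[Kesten]\label{kesten}
$D$ is bounded if and only if $\ell\in\Z+\Z\alpha$.
\end{theorem}

Oren \cite{Oren} extended this to finite unions of intervals. Kelly and Sadun \cite{KS} gave topological proofs of both results, which they read as statements about the integer points of a strip. Their paper ends with a discussion of the next case. For $\alpha\in\R^d\setminus\Q^d$, $x\in\R$ and $\ell>0$, consider the \emph{slab}
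\[
S=\{(y,t)\in\R^d\times\R:\ 0\le x+\alpha\cdot y-t<\ell\},\qquad S(\Z)=S\cap\Z^{d+1}.
\]
Every irrational slab has this form after a permutation of coordinates.\footnote{Points on the boundary play no role. Those on one boundary hyperplane lie over a coset of a subgroup of $\Z^d$ of rank less than $d$, so they do not affect \eqref{lacz} below.} Projecting $S(\Z)$ to a hyperplane parallel to $S$ gives the general codimension one cut-and-project set with an interval as window. We say that $S(\Z)$ is \emph{BD to a lattice} if some bijection from $S(\Z)$ to a lattice in that hyperplane moves points a bounded distance. For $d=1$ this is the boundedness of $D$.

For $d\ge2$, the condition $\ell\in\Z+\Z\alpha_1+\dots+\Z\alpha_d$ remains sufficient \cite{DO,Haynes,KS}, but it is far from necessary. Haynes, Kelly and Weiss \cite[Theorem 1.2]{HKW} proved that for almost every slope all widths give sets that are BD to lattices, while almost every width fails for a residual set of slopes. Related results for other windows are in \cite{GL,HK}, and \cite{SS} is a recent survey. For the coarser relation of bi-Lipschitz equivalence, Haynes \cite{Haynes26} has shown that there is no obstruction when $d=2$. We know of no published criterion for bounded displacement that covers all slabs in any dimension $d\ge2$.

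In this paper we give such a criterion for all $d$. Let $1=q_0<q_1<\cdots$ be the denominators of the \emph{best approximations} of $\alpha$, that is, the integers $q\ge1$ at which the Euclidean distance $\dist(q\alpha,\Z^d)$ reaches a new minimum. Let $p_j\in\Z^d$ be a point nearest to $q_j\alpha$, and put $\xi_j=q_j\alpha-p_j$.

\begin{theorem}\label{main}
Given a closed ball $K_0\subset\R^d$, define for $j\ge1$
\[
K_j=\Big\{\frac{v+v'}2\ :\ v,v'\in K_{j-1},\quad (v-v')\cdot\xi_j=\frac{\|q_j\ell\|}{q_j}\Big\}.
\]
Then $S(\Z)$ is BD to a lattice if and only if $K_0$ can be chosen so that no $K_j$ is empty.
\end{theorem}

Thus the $j$th step keeps the midpoints of those chords that have extent $\kappa_j$ in the direction $e_j$, where
\[
\kappa_j=\frac{\|q_j\ell\|}{q_j|\xi_j|},\qquad e_j=\frac{\xi_j}{|\xi_j|}.
\]
When $d=1$ this shortens an interval by $\kappa_j$. The criterion is then $\sum\kappa_j<\infty$, which is Kesten's condition (see \S\ref{sec:cor}). In higher dimensions the directions matter too, and every sequence of sizes and directions occurs up to summable errors (Proposition \ref{realize}). The sizes alone give the following information.

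\begin{corollary}\label{series}
If $\sum\kappa_j<\infty$, then $S(\Z)$ is BD to a lattice. If $S(\Z)$ is BD to a lattice, then $\sum\kappa_j^{p}<\infty$ for $p=\min(2,\frac{d+1}2)$. When $d=2$, neither of the exponents $1$ and $3/2$ can be improved.
\end{corollary}

\begin{corollary}\label{metric}
For each $\alpha$, the set of widths $\ell$ for which $S(\Z)$ is BD to a lattice is either all of $(0,\infty)$ or a null set. The first case occurs if and only if the condition of Theorem \ref{main} holds with $1$ in place of $\|q_j\ell\|$. The slopes for which the second case occurs form a set of Hausdorff dimension $(d+1)/2$.
\end{corollary}

Theorem \ref{oren} below is an exact criterion for finite unions of parallel slabs. There the two ends of a chord are replaced by the distribution of a one dimensional discrepancy function.

The proof rests on the fact that, at each scale and up to summable errors, the density of $S(\Z)$ oscillates in one direction only. A vector field that transports the excess density must oscillate in a prescribed way in that direction, but it is free in the others. The sets $K_j$ record the best use of this freedom. This part of the argument is modeled on laminates in the calculus of variations and on Burkholder's method for martingales \cite{CFM,Burkholder}. The description of bounded displacement by vector fields is that of Sodin and Tsirelson \cite{ST}. Square summability conditions in Kesten's problem go back to Petersen \cite{Petersen}.

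\section{Preliminaries}

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $d$, $\alpha$ and the window, but not on any index or scale. We write $B_A$ for the closed ball of radius $A$ about $0$, $\Delta_y$ for the unit mass at $y$, and $\Var$ for total variation.

\subsection{Best approximations}

Put $\delta_j=|\xi_j|$, $P_j=(q_j,p_j)\in\Z^{d+1}$, and
\[
\zeta_j=q_jp_{j+1}-q_{j+1}p_j=q_{j+1}\xi_j-q_j\xi_{j+1},\qquad H_j=|\zeta_j| .
\]
Omitting finitely many steps does not affect the condition of Theorem \ref{main} (see Lemma \ref{moves}(iii)). We therefore drop some initial terms and renumber, so that $\delta_0<1/2$. Then
\begin{equation}\label{best}
|k\alpha-p|\ge\delta_j\qquad\text{for all nonzero }(k,p)\in\Z^{d+1}\text{ with }|k|<q_{j+1}.
\end{equation}
The following facts are standard \cite{Lagarias,Chevallier}. We include the short proofs.

\begin{lemma}\label{approx}
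\begin{enumerate}[(i)]
\item There is a $C$ such that $q_{j+C}\ge2q_j$ and $\delta_{j+C}\le\delta_j/2$ for all $j$.
\item The nonzero vectors of $\Z^d+\Z p_{j+1}/q_{j+1}$ are longer than $\delta_j/2$. Also $H_j\ge1$ and $\frac12q_{j+1}\delta_j\le H_j\le2q_{j+1}\delta_j$.
\item $P_j$ and $P_{j+1}$ are a basis for the integer points of the plane they span.
\item If $P_{j-1},P_j,P_{j+1}$ are linearly dependent, then $P_{j+1}=m_jP_j+P_{j-1}$ for an integer $m_j\ge1$, and so $\zeta_j=-\zeta_{j-1}$. Otherwise $H_j\gtrsim1/\delta_{j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{best}, the $\xi_i$ with $q_j\le q_i<2q_j$ are $\delta_j$-separated, and those with $\delta_j/2<\delta_i\le\delta_j$ are $\delta_j/2$-separated. All of them lie in $B_{\delta_j}$.

(ii) Such a vector equals $k\alpha-p-k\xi_{j+1}/q_{j+1}$ with $|k|\le q_{j+1}/2$, so \eqref{best} applies. The integer vector $\zeta_j$ is nonzero because $q_{j+1}\delta_j>q_j\delta_{j+1}$, and $\zeta_j/q_{j+1}$ is one of these vectors. The upper bound for $H_j$ is clear.

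(iii) By \eqref{best}, an integer point $sP_j+tP_{j+1}$ with $|s|,|t|\le1/2$ is zero.

(iv) In the dependent case, (iii) gives $P_{j+1}=mP_j\pm P_{j-1}$ with $m\ge1$. With the minus sign, $\xi_j-\xi_{j-1}=\frac1m\xi_{j+1}-(1-\frac1m)\xi_{j-1}$ would be shorter than $\delta_{j-1}$, contrary to \eqref{best}. In the independent case, using the coordinates $(k,k\alpha-p)$ gives $1\le|P_{j-1}\wedge P_j\wedge P_{j+1}|\lesssim q_{j+1}\delta_j\delta_{j-1}$.
\end{proof}

Call $j\ge1$ \emph{flat} if $P_{j-1},P_j,P_{j+1}$ are dependent and $\delta_{j-1}H_{j-1}\le1$. We divide $\{1,\dots,N\}$ into \emph{blocks}. Each index that is not flat is a block by itself, and each maximal interval of flat indices in $\{1,\dots,N\}$ is a \emph{flat block}. For a block $I=\{a,\dots,b\}$, put
\[
\eps_I=\min(H_{a-1},H_b)^{-1/3}\le1 .
\]

\begin{lemma}\label{summable}
The sum of $\eps_I$ over the blocks of $\{1,\dots,N\}$ is bounded independently of $N$.
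\end{lemma}

\begin{proof}
It suffices to show that $H_{j-1}^{-1/3}+H_j^{-1/3}$ is summable over the indices $j$ that are not flat. Call $j$ a turn if $P_{j-1},P_j,P_{j+1}$ are independent. At a turn, $H_j\gtrsim1/\delta_{j-1}$, and $H_{j-1}=H_i$ where $i$ is the previous turn, if there is one. If $j$ is neither flat nor a turn, then $H_j=H_{j-1}>1/\delta_{j-1}$. Finally $\sum\delta_j^{1/3}<\infty$.
\end{proof}

\subsection{Bounded displacement and vector fields}

Let $W$ be a finite union of bounded half-open intervals of total length $\ell$, and let $S=\{(y,t):x+\alpha\cdot y-t\in W\}$. The number of points of $S(\Z)$ over $n\in\Z^d$ is $\ell+f(x+\alpha\cdot n)$, where $f(t)=\sum_{k\in\Z}1_W(t+k)-\ell$ is a step function on $\T$ with mean zero. For a single slab,
\begin{equation}\label{saw}
f(t)=\psi(t-\ell)-\psi(t),\qquad \psi(t)=t-\lfloor t\rfloor-\tfrac12 .
\end{equation}
Fix an even Schwartz function $\varphi\ge0$ on $\R^d$ with integral $1$, whose Fourier transform is supported in the open ball of radius $1/2$. Define the smoothed excess densities
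\[
\rho_j(y)=\sum_{n\in\Z^d}f(x+\alpha\cdot n)\,\varphi_j(y-n),\qquad\varphi_j(y)=\delta_j^d\varphi(\delta_jy).
\]
Note that $\varphi_i*\rho_j=\varphi_j*\rho_i$. We also put $\tilde\varphi_j(y)=(1+\delta_j^2|y|^2)\varphi_j(y)$. The Fourier transforms of $\varphi_j$ and $\tilde\varphi_j$ vanish outside $B_{\delta_j/2}$.

\begin{lemma}\label{bd}
The following are equivalent:
\begin{enumerate}[(i)]
\item $S(\Z)$ is BD to a lattice.
\item There is a $C$ such that $|\int\rho_0u|\le C\|\nabla u\|_1$ for all $u\in C_c^\infty(\R^d)$.
\item $\rho_0=\dv v$, as distributions, for a bounded vector field $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Place the points over $n$ at distinct positions in the unit cube centered at $n$. The resulting set has density $\ell$. By Laczkovich's theorem \cite{Laczkovich}, (i) holds if and only if there is a $C$ such that
\begin{equation}\label{lacz}
\Big|\sum_{n\in U}f(x+\alpha\cdot n)\Big|\le C|\partial U|\qquad\text{for all finite }U\subset\Z^d,
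\end{equation}
where $\partial U$ is the set of edges of $\Z^d$ leaving $U$. Now $\int\rho_0u=\sum_nf(x+\alpha\cdot n)(\varphi_0*u)(n)$. Applying \eqref{lacz} to the level sets of $\varphi_0*u$ on $\Z^d$ gives (ii). Conversely, let $u$ be a mollified indicator of the union of the unit cubes centered on $U$. Then $\|\nabla u\|_1$ and $\sum_n|(\varphi_0*u)(n)-1_U(n)|$ are $O(|\partial U|)$, so (ii) gives \eqref{lacz}. The Hahn--Banach theorem shows that (ii) and (iii) are equivalent.
\end{proof}

We write $\dv O(\eta)$ for the divergence of a field bounded by $O(\eta)$. The difference $\rho(y)-\rho(y-t)$ is the divergence of $t\int_0^1\rho(y-st)\,ds$. Hence, for a probability measure $\lambda$ with first moment $O(R)$,
\begin{equation}\label{smooth}
\rho-\lambda*\rho=\dv O(R\|\rho\|_\infty).
\end{equation}

\subsection{Moves on convex sets}

Below, $X$ and $Y$ denote bounded real random variables with mean zero, and $\sigma,\sigma_0,\sigma_1,\dots$ are fair random signs, independent of each other and of everything else unless we say otherwise. We write $X\cx Y$ if $\E\Psi(X)\le\E\Psi(Y)$ for all convex $\Psi$. We write $X\preceq Y$ if $X\cx CY$ for a constant $C$. Jensen's inequality gives the following rules.
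\begin{itemize}
\item[(C1)] A conditional expectation of $Y$ is $\cx Y$, and so is $cY$ for $0\le c\le1$.
\item[(C2)] A sum of martingale differences bounded by constants $c_j$ is $\cx\sum c_j\sigma_j$.
\item[(C3)] If $X_i\cx c_iY$ with $c_i>0$, then $\sum X_i\cx(\sum c_i)Y$, whatever the joint law of the $X_i$.
\end{itemize}

A \emph{move} is a pair $(X,e)$, where $e\in\R^d$ is a unit vector. For a compact convex set $K$, let $T_{X,e}K$ be the set of means $v=\E Z$ of random vectors $Z\in K$ such that $(Z-v)\cdot e$ has the law of $X$. The \emph{cost} of a list of moves $T_1,\dots,T_n$ is
\[
\Gamma=\inf\{A:\ T_n\cdots T_1B_A\ne\emptyset\}.
\]
The $j$th step in Theorem \ref{main} is the move $(\kappa_j\sigma/2,e_j)$.

\begin{lemma}\label{moves}
Let $K$ and $K'$ be compact and convex.
\begin{enumerate}[(i)]
\item $TK$ is a compact convex subset of $K$, it increases with $K$, and $TK+K'\subset T(K+K')$. Multiplying every variable in a list by $c>0$ multiplies $\Gamma$ by $c$.
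\item If $X\cx Y$, then $T_{Y,e}K\subset T_{X,e}K$.
\item If $X$ and $Y$ can be coupled with $|X-Y|\le\eta$, then $T_{X,e}K\subset T_{Y,e}(K+B_\eta)$, and replacing $X$ by $Y$ changes $\Gamma$ by at most $\eta$. In particular, inserting or deleting a move $(X,e)$ changes $\Gamma$ by at most $\|X\|_\infty$.
\item Replacing $e$ by $e'$ in one move multiplies $\Gamma$ by at most $1+2|e-e'|$.
\item If $Y$ is independent of $X$ and takes finitely many values, then $T_{X+Y,e}=T_{Y,e}T_{X,e}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $Z$ by $\E[Z\mid X]$, we may always take $Z$ to be a function of $X$. Convexity follows, and so does compactness, by taking weak limits. The rest of (i) is immediate. For (ii), Strassen's theorem \cite{Strassen} gives a coupling with $X=\E[Y\mid X]$, and we replace $Z$ by $\E[Z\mid X]$. For (iii), replace $Z$ by $Z+(Y-X)e$. For (iv), replace $Z$ by $Z+((Z-v)\cdot(e-e'))e'$. In both cases (i) lets us pass the extra ball through the earlier moves. In (v), conditioning on $Y$ gives one inclusion, and choosing $Z$ separately for each value of $Y$ gives the other.
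\end{proof}

\section{Oren's Problem for Slabs}

In this section $W$ is any finite union of intervals. To each block $I=\{a,\dots,b\}$ we attach a move $(X_I,e_I)$ and a length $L_I$. For every $j$, put
\[
f_j(\theta)=\frac1{q_j}\sum_{r\bmod q_j}f\Big(\frac{\theta+r}{q_j}\Big),\qquad\text{so that}\qquad|f_j|\le\frac{\Var f}{q_j}.
\]

If $I=\{j\}$ is not flat, let $e_I=e_j$ and $L_I=1/\delta_j$. Let $X_I$ be the value, at a uniformly random point, of the function on $\T$ with mean zero and derivative $f_j/\delta_j$.

If $I$ is flat, put $Q=q_{b+1}$ and $H=H_{a-1}=\dots=H_b$, and let $e_I=\zeta_b/H$ and $L_I=Q/H$. For $z\in\R$, let $D_z$ be the function on $\R/Q\Z$ with mean zero and derivative
\[
D_z'=\sum_{r\bmod Q}f(z+r/Q)\,(\Delta_{q_br}-1/Q).
\]
This is a local discrepancy function for a rational rotation. Put $G_z=\chi_a*D_z$, where $\chi_j$ is the uniform probability density on $[-q_j/2,q_j/2]$. We regard $G_z$ as a random variable on $\R/Q\Z$, and we set $X_I=G_0/H$. The function $D_{z+1/Q}$ is a translate of $D_z$, and $\|D_z-D_0\|_\infty\lesssim\Var f$ for $0\le z\le1/Q$. Hence
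\begin{equation}\label{phase}
\text{every $G_z$ can be coupled with $G_0$ so that }|G_z-G_0|\lesssim1 .
\end{equation}

\begin{theorem}\label{oren}
Let $S$ be a finite union of parallel irrational slabs. Let $\Gamma_N$ be the cost of the moves $(X_I,e_I)$, where $I$ runs in increasing order through the blocks of $\{1,\dots,N\}$. Then $S(\Z)$ is BD to a lattice if and only if $\sup_N\Gamma_N<\infty$.
\end{theorem}

We first show that, on the scales belonging to one block, the density is locally one dimensional.

\begin{proposition}\label{structure}
We have $\|\rho_{j-1}\|_\infty\lesssim1/q_j$ for all $j\ge1$. Let $I=\{a,\dots,b\}$ be a block, and write $\eps=\eps_I$, $e=e_I$, $L=L_I$ and $R=1/(\eps\delta_b)$. Then $L\le2\eps R$ and $\|\rho_b\|_\infty\lesssim\eps/R$. For every $c\in\R^d$ there is an $L$-periodic function $g_c$ with mean zero, whose value at a random point can be coupled with $X_I$ to within $O(\eps)$, such that
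\begin{equation}\label{oned}
\int_0^s\rho_{a-1}(y+te)\,dt=g_c(e\cdot y+s)-g_c(e\cdot y)+O(\eps)
\end{equation}
whenever $|y-c|\le dR$ and $|s|\le R$.
\end{proposition}

\begin{proof}
The lattice $\Lambda_j=\{n\in\Z^d:n\cdot p_j\equiv0\bmod q_j\}$ has index $q_j$ and dual lattice $\Z^d+\Z p_j/q_j$. By Lemma \ref{approx}(ii) and Poisson summation, the sum of $\varphi_{j-1}(y-n)$ over any coset of $\Lambda_j$ is $1/q_j$, and the sum of $\tilde\varphi_{j-1}(y-n)$ is $O(1/q_j)$. Put $\theta=q_jx+\xi_j\cdot y$. On the coset $n\cdot p_j\equiv r$ we have
\[
x+\alpha\cdot n\equiv\frac{\theta+r}{q_j}+\frac{\xi_j\cdot(n-y)}{q_j}\pmod1 .
\]
Without the last term, the sum defining $\rho_{j-1}(y)$ would be exactly $f_j(\theta)$. That term changes the value of $f$ only if $\theta+r$ lies within $\delta_j|n-y|$ of $q_jw+q_j\Z$, for one of the jumps $w\in[0,1)$ of $f$. Chebyshev's inequality on each coset therefore gives
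\begin{equation}\label{single}
|\rho_{j-1}(y)-f_j(\theta)|\lesssim\frac1{q_j}\sum_w\sum_{k\in\Z}\Big(1+\frac{\delta_{j-1}}{\delta_j}|\theta-q_jw-k|\Big)^{-2}.
\end{equation}
In particular $\|\rho_{j-1}\|_\infty\lesssim1/q_j$, and so $R\|\rho_b\|_\infty\lesssim1/(\eps H_b)\le\eps$. The bound on $L$ follows from Lemma \ref{approx}(ii).

Suppose that $I=\{j\}$ is not flat. In the direction $e_j$, the right side of \eqref{single} has period $1/\delta_j$, and its integral over a period is $O(1/(q_j\delta_{j-1}))=O(\eps^3)$. A segment of length $R$ meets $O(1/\eps)$ periods. So \eqref{oned} holds with $g_c'(s)=f_j(q_jx+\delta_js)$, and this $g_c$ has the law of $X_I$.

Now suppose that $I$ is flat. We compare $\alpha$ with $\alpha'=p_{b+1}/Q$. The dual lattice $\Z^d+\Z\alpha'$ of $\Lambda_{b+1}$ meets the line $\R e$ in the multiples of $q_b\alpha'-p_b=e/L$, by Lemma \ref{approx}(iii). Its other vectors have length at least $1/H\ge\delta_{a-1}$, because $\alpha'\wedge\zeta_b=p_b\wedge p_{b+1}$ is integral. On the coset $n\cdot p_{b+1}\equiv r\bmod Q$ we have $He\cdot n\equiv q_br\bmod Q$. Poisson summation over this coset gives
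\begin{equation}\label{coset}
\sum_n\varphi_{a-1}(y-n)=\frac1H\sum_{k\equiv q_br\ (Q)}\bar\varphi(e\cdot y-k/H),
\end{equation}
where $\bar\varphi$ is the marginal density of $\varphi_{a-1}$ in the direction $e$. Likewise, the sum of $\tilde\varphi_{a-1}(y-n)$ over the coset is an $L$-periodic function of $e\cdot y$ with mean $O(1/Q)$.

Put $z=x+\xi_{b+1}\cdot c/Q$ and $\rho^*(y)=\sum_nf(z+\alpha'\cdot n)\varphi_{a-1}(y-n)$. Let $t_r/Q$ be the distance in $\T$ from $z+r/Q$ to the nearest jump of $f$. If $n$ is in the $r$th coset and $f(x+\alpha\cdot n)\ne f(z+\alpha'\cdot n)$, then for $|y-c|\le(d+1)R$ we have
\[
t_r\le\delta_{b+1}|n-c|\le(d+1)/\eps+\delta_{a-1}|n-y| .
\]
For such $y$ it follows that
\[
|\rho_{a-1}(y)-\rho^*(y)|\lesssim\sum_{r\bmod Q}(1+\eps t_r)^{-2}\sum_{n\cdot p_{b+1}\equiv r}\tilde\varphi_{a-1}(y-n).
\]
Since $\sum_r(1+\eps t_r)^{-2}\lesssim1/\eps$, the integral of the right side over a segment of length $R$ in the direction $e$ is $O(R/(\eps Q))=O(1/(\eps^2H))=O(\eps)$.

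Write $\tilde D(s)=D_z(Hs)/H$ and $\tilde g=\bar\varphi*\tilde D$. By \eqref{coset}, $\rho^*(y)=\tilde g'(e\cdot y)+O(1/Q)$. So \eqref{oned} holds with $\tilde g$ in place of $g_c$. Finally, let $g_c(s)=G_z(Hs)/H$, which has the required law by \eqref{phase}. It remains to see that $g_c-\tilde g=O(\eps)$. We have $g_c=\chi*\tilde D$, where $\chi$ is uniform on an interval of length $q_a/H\asymp1/\delta_{a-1}$. Thus $\bar\varphi*g_c=\chi*\tilde g$. By \eqref{oned} for $\tilde g$ and the bound on $\rho_{a-1}$, we have $\tilde g-\chi*\tilde g=O(\eps)$ on a full period, hence everywhere. Lemma \ref{dk} below gives $|g_c'|\lesssim1/q_a$, so $g_c-\bar\varphi*g_c=O(1/H)$. This completes the proof.
\end{proof}

The lemma just used is the Denjoy--Koksma inequality, in a form that we will need again. Let $I$ be a flat block. Define integers $k_{a-1},\dots,k_{b+1}$ by $k_{b+1}=0$, $k_b=1$ and $k_{j+1}=m_jk_j+k_{j-1}$. They alternate in sign, and
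\[
q_j\equiv q_bk_j\bmod Q,\qquad q_{j+1}|k_j|+q_j|k_{j+1}|=Q .
\]
Within this range of indices we therefore have
\begin{equation}\label{kj}
\frac1{2q_{j+1}}\le\frac{|k_j|}Q\le\frac1{q_{j+1}},\qquad q_{j+2}\ge2q_j,\qquad|k_j|\ge2|k_{j+2}| .
\end{equation}
The lattice
\[
\mathcal M=\{(s,r/Q):\ s,r\in\Z,\ s\equiv q_br\bmod Q\}
\]
has covolume $1$ and contains $(0,1)$. Any two consecutive vectors $v_j=(q_j,k_j/Q)$ form a basis of it. For a function $F$ on $\T$ and fixed $z$, put
\[
\mu_F=\sum_{(s,w)\in\mathcal M/\Z(0,1)}F(z+w)\,\Delta_s .
\]
Then $D_z'$ differs from $\mu_f$ by a constant of size $O(1/Q)$.

\begin{lemma}\label{dk}
If $a\le j\le b+1$ and $J$ is a half-open interval of length $q_j$, then $|\mu_F(J)-q_j\int F|\le\Var F$.
\end{lemma}

\begin{proof}
Put $\theta_j(s,w)=k_js/Q-q_jw$. The points of $\mathcal M$ lie on the lines $\theta_j=i$ with $i\in\Z$, and consecutive points on a line differ by $v_j$. So each line has exactly one point with $s\in J$, and translation by $(0,1)$ changes $i$ by $q_j$. As $s$ ranges over $J$, the number $k_js/Q$ varies by at most $1$. Hence we can divide $\T$ into $q_j$ equal closed arcs so that the heights $w=(k_js/Q-i)/q_j$, for $i\bmod q_j$, lie one in each. Now compare each value of $F$ with its mean over the corresponding arc.
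\end{proof}

The next two lemmas take us across one block. Say that a compact convex set $K$ \emph{carries} $\rho$ if $\rho=\dv v$ for a field $v$ with values in $K$. Write $h_K(\xi)=\max_{v\in K}v\cdot\xi$, and
\[
\mathcal J(K,\rho,u)=\int h_K(\nabla u)+\int\rho u .
\]
We keep the notation of Proposition \ref{structure}, and we put $T=T_{X_I,e}$ and $\rho=\rho_{a-1}$. We use orthonormal coordinates $y=(y_1,y')$ with $y_1=e\cdot y$. Let $\omega$ be a fixed smooth even probability density on $[-1,1]$, rescaled to $[-R,R]$, and let $\Omega(y)=\prod_i\omega(y_i)$.

\begin{lemma}\label{down}
If $K\subset B_A$ carries $\rho_{a-1}$, then $T(K+B_\eta)+B_\eta$ carries $\rho_b$ for some $\eta\lesssim\eps(1+A)$.
\end{lemma}

\begin{proof}
Let $\dv v=\rho$ with $v\in K$. Fix $c$, and let $Z(s)\in K$ be the average of $v(s,y')$ with weight $\prod_{i\ge2}\omega(y_i-c_i)$. Integrating by parts in $y'$ shows that $(e\cdot Z)'$ equals the corresponding average of $\rho$, up to $O(A/R)$. By \eqref{oned}, on the interval $|s-c_1|\le L/2$ we have
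\[
e\cdot Z(s)=\text{const}+g_c(s)+O(\eps(1+A)).
\]
By Lemma \ref{moves}(iii), the mean of $Z$ over this interval lies in $T(K+B_\eta)$. That mean is $(\lambda*v)(c)$, where $\lambda$ is a probability measure that does not depend on $c$ and has first moment $O(R)$. So $\varphi_b*\lambda*v$ also takes values in $T(K+B_\eta)$. Its divergence is $\lambda*\varphi_{a-1}*\rho_b$, which equals $\rho_b+\dv O(\eps)$ by \eqref{smooth}.
\end{proof}

\begin{lemma}\label{up}
Suppose that $K\subset B_A$ and $TK\ne\emptyset$, and put $\eta=\eps(1+A)$. For every $u\in C_c^\infty(\R^d)$,
\[
\mathcal J(K,\rho_{a-1},u)\ge\mathcal J(TK,\rho_b,\Omega*u)-O(\eta)\|\nabla u\|_1 .
\]
\end{lemma}

\begin{proof}
Since $TK$ is not empty, $|X_I|\le2A$, and so $|g_c|\lesssim1+A$. Thus $g_c$ has a primitive of size $O(\eta R)$, which gives $\omega*g_c=O(\eta)$ and $\omega'*g_c=O(\eta/R)$. Define
\[
V(y)=\int\omega(s)\int_s^0\rho(y+te)\,dt\,ds,\qquad\bar\rho(y)=\int\omega(s)\rho(y+se)\,ds .
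\]
Then $\rho=\partial_1V+\bar\rho$. By \eqref{oned}, $V(y)=g_c(y_1)+O(\eta)$ for $|y-c|\le dR$, and hence $\Omega*V=O(\eta)$. By \eqref{oned} and an integration by parts, $\bar\rho=O(\eta/R)$. With $\lambda=\varphi_b*\Omega$ we have
\[
\rho-\partial_1V=(\bar\rho-\lambda*\bar\rho)-\partial_1(\lambda*V)+\Omega*\varphi_{a-1}*\rho_b=\Omega*\rho_b+\dv O(\eta),
\]
where we used \eqref{smooth} twice. Writing $\tilde u=\Omega*u$, we obtain
\begin{equation}\label{up1}
\int\rho u=-\int V\partial_1u+\int\rho_b\tilde u+O(\eta)\|\nabla u\|_1 .
\end{equation}

Now fix $c$ and put $\Omega_c(y)=\Omega(y-c)$. Choose $v\in TK$ with $v\cdot\nabla\tilde u(c)=h_{TK}(\nabla\tilde u(c))$. By Lemma \ref{moves}(iii) there is an $L$-periodic function $Z$ with values in $K+B_{O(\eps)}$ and mean $v$, such that $(Z-v)\cdot e=g_c$. We can therefore write
\[
Z=v+g_ce+U',
\]
where $U$ is periodic, orthogonal to $e$, and of size $O(\eta R)$. Two integrations by parts give
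\[
\int\Omega_c\,U'(y_1)\cdot\nabla u=\sum_{i\ge2}\int U_i(y_1)\big(\partial_i\Omega_c\,\partial_1u-\partial_1\Omega_c\,\partial_iu\big).
\]
Since $h_K(\nabla u)\ge Z(y_1)\cdot\nabla u-O(\eps)|\nabla u|$, it follows that
\[
\int\Omega_c\,h_K(\nabla u)\ge h_{TK}(\nabla\tilde u(c))+\int\Omega_cV\partial_1u-O(\eta)\int(\Omega_c+R|\nabla\Omega_c|)\,|\nabla u| .
\]
The choices of $v$ and $Z$ no longer appear. Integrate over $c$ and add \eqref{up1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oren}]
Let $T_1,\dots,T_n$ be the moves attached to the blocks of $\{1,\dots,N\}$, and let $\eps_1,\dots,\eps_n$ be the corresponding numbers $\eps_I$.

Suppose that $S(\Z)$ is BD to a lattice. By Lemma \ref{bd}, some ball $B_{A_0}$ carries $\rho_0$. By Lemma \ref{down}, Lemma \ref{moves}(i) and induction, $T_i\cdots T_1B_{A_i}$ carries the density at the end of the $i$th block, where
\[
1+A_i=(1+A_{i-1})(1+O(\eps_i)).
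\]
In particular this set is not empty. So $\Gamma_N\le A_n$, which is bounded by Lemma \ref{summable}.

Conversely, suppose that $A>\sup_N\Gamma_N$, and let $u\in C_c^\infty(\R^d)$. Apply Lemma \ref{up} $n$ times, starting from $K=B_A$. Convolution with a probability density increases neither $\|u\|_1$ nor $\|\nabla u\|_1$. So for some test function $u_n$ with $\|u_n\|_1\le\|u\|_1$,
\[
A\|\nabla u\|_1+\int\rho_0u\ge\mathcal J(T_n\cdots T_1B_A,\rho_N,u_n)-O(1+A)\|\nabla u\|_1 .
\]
If $v\in K$, then $\int h_K(\nabla u_n)\ge\int v\cdot\nabla u_n=0$. The first term on the right is therefore at least $-\|\rho_N\|_\infty\|u\|_1$, which tends to $0$ as $N\to\infty$. Applying this to $u$ and $-u$ gives Lemma \ref{bd}(ii).
\end{proof}

\section{Proof of Theorem \ref{main}}

From now on $f$ is given by \eqref{saw}. We must identify the variables $X_I$ up to constants in the convex order. A flat block can be arbitrarily long, so we need an estimate for one dimensional discrepancies whose error does not grow with the length of the block.

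\begin{proposition}\label{law}
Let $I=\{a,\dots,b\}$ be a flat block, and put $\beta_j=\|q_j\ell\|\,q_{j+1}/q_j$. Then
\[
G_0\preceq\sigma_0+\sum_{j\in I}\beta_j\sigma_j\qquad\text{and}\qquad\sum_{j\in I}\beta_j\sigma_j\preceq\sigma_0+G_0 .
\]
\end{proposition}

\begin{proof}
Choose $\tau_j\in[-\frac12,\frac12]$ with $\tau_j\equiv q_j\ell\bmod1$.

\emph{The first inequality.} For $j\in I$, the number $\nu_j=m_j\tau_j+\tau_{j-1}-\tau_{j+1}$ is an integer. It plays the role of an Ostrowski digit of $\ell$. Since $m_j\le q_{j+1}/q_j$,
\begin{equation}\label{digit}
1\le\beta_{j-1}+\beta_j+\beta_{j+1}\qquad\text{if }a<j<b\text{ and }\nu_j\ne0 .
\end{equation}
We claim that if $a\le i\le j\le b$ and $\nu_i=\dots=\nu_{j-1}=0$, then $\chi_i*D_0$ has oscillation $O(1+\beta_j)$ on every interval of length $q_{j+1}$. (The hypothesis is empty when $i=j$.)

Recall the forms $\theta_j$ from Lemma \ref{dk}. Define $y_j\in\R^2$ by $\theta_{j-1}(y_j)=-\tau_{j-1}$ and $\theta_j(y_j)=-\tau_j$. Then
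\[
y_j=\pm\tau_{j-1}v_j\pm\tau_jv_{j-1},\qquad(0,\ell)-y_j\in\mathcal M,
\]
and $y_{j+1}=y_j$ whenever $\nu_j=0$. Under the hypothesis of the claim we thus have $y_i=y_j=(s,w)$, where $|s|\le q_i$ and, by \eqref{kj}, $|w|\le(1+\beta_j)/q_{j+1}$. Split $f=F_1+F_2$, with
\[
F_1(t)=\psi(t-\ell+w)-\psi(t),\qquad F_2(t)=\psi(t-\ell)-\psi(t-\ell+w).
\]
Because $(-s,\ell-w)\in\mathcal M$, the measure $\mu_{F_1}$ is the translate of $\mu_\psi$ by $-s$, minus $\mu_\psi$. Lemma \ref{dk} gives $|\chi_i*\mu_\psi|\le2/q_i$. So the integral of $\chi_i*\mu_{F_1}$ over any interval is at most $4|s|/q_i\le4$ in absolute value. Next, $\int|F_2|\le2|w|$ and $\Var|F_2|\le4$. By Lemma \ref{dk}, $\mu_{|F_2|}$ gives mass $O(1+\beta_j)$ to every interval of length $q_{j+1}$. The constant in $D_0'$ contributes $O(q_{j+1}/Q)=O(1)$. This proves the claim.

Let $j_1<\dots<j_n=b$ list $b$ and all $j\in I$ with $\nu_j\ne0$, and put $j_0=a-1$. Let $s_0$ be uniform on $\R/Q\Z$, and obtain $s_i$ from $s_{i-1}$ by adding an independent step with density $\chi_{j_i+1}$. Put
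\[
M_i=(\chi_{j_i+1}*\dots*\chi_{j_0+1}*D_0)(s_i).
\]
Then $M_0$ has the law of $G_0$, and $M_n=0$ because $\chi_{b+1}$ averages over a full period. The point $s_n$ is uniform and independent of the steps, so $M_n,M_{n-1},\dots,M_0$ is a martingale. By the claim, $|M_{i-1}-M_i|\lesssim1+\beta_{j_i}$. Hence $G_0\preceq\sum_i(1+\beta_{j_i})\sigma_i$ by (C2). Use \eqref{digit} in all terms except those with $j_i\in\{a,b\}$. The first inequality now follows from (C2) and (C3).

\emph{The second inequality.} We use a Riesz product. Regard $G(s,z)=G_z(s)$ as a random variable on $\R/Q\Z\times\T$. By \eqref{phase}, $G\preceq\sigma_0+G_0$. If $k\ne0$, $q\ne0$ and $q\equiv q_bk\bmod Q$, then the coefficient of $e^{2\pi i(ks/Q+qz)}$ in $D_z'$ is $\hat f(q)$. Hence
\begin{equation}\label{fourier}
|\hat G(k,q)|=\frac{|\sin\pi q\ell|}{\pi|q|}\cdot\frac Q{2\pi|k|}\cdot\Big|\frac{\sin(\pi kq_a/Q)}{\pi kq_a/Q}\Big| .
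\end{equation}
Let $M\ge4$ be a large absolute constant. Let $J$ be the set of $j\in I$ that lie in a given class modulo $M$ and satisfy $q_{j+1}\ge2q_a$. The last condition can exclude only $j=a$, and then $\beta_a\le1$. By (C3), it suffices to prove that $\sum_{j\in J}\beta_j\sigma_j\preceq G$.

For $j\in J$, \eqref{kj} and \eqref{fourier} give $\gamma_j:=|\hat G(k_j,q_j)|\gtrsim\beta_j$. Choose phases $\phi_j$ so that the functions
\[
r_j(s,z)=\cos\big(2\pi(k_js/Q+q_jz)+\phi_j\big)
\]
satisfy $\E[Gr_j]=\gamma_j$. Given $(s,z)$, let the signs $\sigma_j$, $j\in J$, be conditionally independent with means $r_j(s,z)$. Let $U\subset J$ be nonempty, with least element $i$ and greatest element $i'$. By \eqref{kj}, every frequency $(k,q)=\sum_{j\in U}\pm(k_j,q_j)$ satisfies $|q|\ge q_{i'}/2$ and $|k|\ge|k_i|/2$. In particular $\E\prod_{j\in U}r_j=0$, so unconditionally the $\sigma_j$ are independent and fair. With $\sigma_U=\prod_{j\in U}\sigma_j$ and $\gamma_U=\E[G\prod_{j\in U}r_j]$, we have
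\[
\E[G\mid\sigma_j,\ j\in J]=X+Y,\qquad X=\sum_{j\in J}\gamma_j\sigma_j,\qquad Y=\sum_{|U|\ge2}\gamma_U\sigma_U .
\]
For each $U$, choose $j(U)\in U$ with $|\tau_{j(U)}|$ maximal. By \eqref{fourier},
\[
|\gamma_U|\lesssim|U|\,|\tau_{j(U)}|\,\frac{q_{i+1}}{q_{i'}}\lesssim|U|\,2^{-(i'-i)/2}\,\gamma_{j(U)} .
\]
Group the terms of $Y$ according to the pattern $U-j(U)\subset M\Z$. The sets $U$ in one group have distinct greatest elements, so their $\sigma_U$ are independent fair signs. They also have distinct indices $j(U)$. There are at most $(n+1)2^n$ patterns of diameter $Mn$, and each has at most $n+1$ elements. By (C2) and (C3), $-Y\cx\eta X$ with
\[
\eta\lesssim\sum_{n\ge1}(n+1)^2\,2^{\,n-Mn/2}.
\]
Choose $M$ so that $\eta\le1/2$. For convex $\Psi$, rule (C1) then gives
\[
\E\Psi(X/2)\le\tfrac12\E\Psi(X+Y)+\tfrac12\E\Psi(-Y)\le\tfrac12\E\Psi(G)+\tfrac12\E\Psi(X/2).
\]
Thus $X/2\cx G$, as required.
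\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a block $I$, put $Y_I=\sum_{j\in I}\kappa_j\sigma_j/2$. We first check that, uniformly in $I$,
\begin{equation}\label{compare}
X_I\preceq Y_I+\eps_I\sigma_0,\qquad Y_I\preceq X_I+\eps_I\sigma_0 .
\end{equation}
If $I$ is flat, this is Proposition \ref{law}, since $\beta_j/H\asymp\kappa_j$. If $I=\{j\}$ is not flat, then $f_j(\theta)=(\psi(\theta-q_j\ell)-\psi(\theta))/q_j$, whose primitive is a triangular wave. So $X_I$ is uniform on an interval of length $\kappa_j(1-\|q_j\ell\|)$, and $\kappa_j\sigma/8\cx X_I\cx\kappa_j\sigma/2$.

By \eqref{compare}, Lemma \ref{moves} and Lemma \ref{summable}, the costs $\Gamma_N$ are bounded if and only if they are bounded after every $X_I$ is replaced by $Y_I$. By Lemma \ref{moves}(v), the move $(Y_I,e_I)$ is the composition of the moves $(\kappa_j\sigma/2,e_I)$, $j\in I$.

It remains to replace $e_I$ by $e_j$ in the flat blocks. The sign of the direction is irrelevant for these moves, so put $\vartheta_j=\min_\pm|e_j\pm e_I|$. We have $\xi_j=(q_j\alpha'-p_j)+q_j\xi_{b+1}/Q$, and the first term is parallel to $e_I$. Hence $\vartheta_j\le2q_j\delta_{b+1}/(Q\delta_j)$, and
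\[
\kappa_j\vartheta_j\le\frac{\delta_{b+1}}{Q\delta_j^2}\lesssim\frac1H\Big(\frac{\delta_b}{\delta_j}\Big)^2 .
\]
By Lemma \ref{approx}(i), $\sum_{j\in I}\min(\kappa_j,\vartheta_j)\lesssim H^{-1/2}\le\eps_I$. We can change the direction of the $j$th move either by Lemma \ref{moves}(iv), or by deleting and reinserting it. So this change multiplies $1+\Gamma$ by at most $1+O(\min(\kappa_j,\vartheta_j))$, and so does the reverse change. The product of all these factors is bounded, by Lemma \ref{summable}.

Therefore $\sup_N\Gamma_N<\infty$ if and only if the lists $(\kappa_j\sigma/2,e_j)_{1\le j\le N}$ have bounded cost. This is the condition of Theorem \ref{main}, and Theorem \ref{oren} finishes the proof.
\end{proof}

\section{Proofs of the Corollaries}\label{sec:cor}

We first recover Theorem \ref{kesten}. In any dimension, if $\ell\equiv n\cdot\alpha\bmod1$ with $n\in\Z^d$, then $\kappa_j\le|n|/q_j$, which is summable. Conversely, let $d=1$ and $\sum\kappa_j<\infty$. Then $\beta_j\to0$, so the integers $\nu_j$ eventually vanish. The integers $q_j\ell-\tau_j$ then eventually satisfy the same recurrence as $P_j$, so they equal $np_j+n'q_j$ for fixed $n,n'\in\Z$. Dividing by $q_j$ and passing to the limit gives $\ell=n\alpha+n'$.

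In higher dimensions there is no such rigidity.

\begin{proposition}\label{realize}
Let $d\ge2$, and let numbers $\kappa_i^*\ge0$ and unit vectors $e_i^*\in\R^d$ be given for $i\ge1$. There are $\alpha$, $\ell$ and indices $j_1<j_2<\cdots$ such that
\[
\sum_i\big(|\kappa_{j_i}-\kappa_i^*|+|e_{j_i}-e_i^*|\big)+\sum_{j\notin\{j_1,j_2,\dots\}}\kappa_j<\infty .
\]
\end{proposition}

\begin{proof}
In this proof, $P_i=(q_i,p_i)$ and the related symbols refer to the subsequence being constructed. Given a primitive vector $P_i$, the map $(k,p)\mapsto q_ip-kp_i$ sends $\Z^{d+1}$ onto a lattice in $\R^d$, with kernel $\Z P_i$. Choose a primitive vector $\zeta_i$ of this lattice, of length at least $2^i$, whose direction is within $2^{-i}$ of $e_i^*$. Then choose a preimage $P_{i+1}$ of $\zeta_i$ with $q_{i+1}$ very large. It is again primitive.

If the $q_i$ grow fast enough, then $p_i/q_i$ tends to a point $\alpha\notin\Q^d$. In the identity
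\[
\xi_i=(\zeta_i+q_i\xi_{i+1})/q_{i+1},
\]
we can make $q_i\xi_{i+1}$ as small as we like, and the same is true of $q_i\delta_i$ and $\delta_{i+1}/\delta_i$. In particular we can arrange that $|e_i-e_i^*|\lesssim2^{-i}$, $q_{i+1}\delta_i\gtrsim2^i$ and $\kappa_i^*q_i\delta_i\le1/2$.

Suppose that $0<k<q_{i+1}$ and $|k\alpha-p|\le\delta_i$. The lattice point $q_ip-kp_i=k\xi_i-q_i(k\alpha-p)$ is then so close to the segment $[0,\zeta_i]$ that it must be an endpoint. It follows that $(k,p)$ is $P_i$ or $P_{i+1}-P_i$. So every $q_i$ is the denominator of a best approximation, and the only other candidate between $q_i$ and $q_{i+1}$ is $q_{i+1}-q_i$. For any $\ell$, the size attached to that candidate is $O(1/(q_{i+1}\delta_i))=O(2^{-i})$.

Finally, choose $\ell_i$ with $\|q_i\ell_i\|=\kappa_i^*q_i\delta_i$ and $|\ell_{i+1}-\ell_i|\le1/q_{i+1}$, starting with $\ell_1\ge1$. The limit $\ell$ satisfies $|\ell-\ell_i|\le2/q_{i+1}$. Hence $|\kappa_i-\kappa_i^*|\le2/(q_{i+1}\delta_i)\lesssim2^{-i}$.
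\end{proof}

By Theorem \ref{main} and Lemma \ref{moves}, the slab just constructed is BD to a lattice exactly when some ball survives the moves $(\kappa_i^*\sigma,e_i^*)$.

\begin{proof}[Proof of Corollary \ref{series}]
The first assertion follows from Lemma \ref{moves}(iii). Now suppose that no $K_j$ is empty. A point of $K_N$ is the start of a martingale in $K_0$ whose steps have lengths at least $\kappa_N/2,\dots,\kappa_1/2$. Orthogonality of the steps gives $\sum\kappa_j^2<\infty$. Also $h_{K_j}(e_j)\le h_{K_{j-1}}(e_j)-\kappa_j/2$. So in passing from $K_{j-1}+B_1$ to $K_j+B_1$ we lose a cap of depth $\min(1,\kappa_j/2)$ of some unit ball. Adding the volumes of these caps gives $\sum\kappa_j^{(d+1)/2}<\infty$.

Let $d=2$. No ball survives the moves with $\kappa_i^*=1/i$ and a constant direction. By Proposition \ref{realize}, the exponent $1$ cannot be raised.

For the other exponent, let an \emph{$n$-round} consist of $n\ge2$ moves $(n^{-2}\sigma,e^*_i)$, where $e^*_i$ has argument $\pi i/n$. Let $|v|=A\ge1$, and let $t$ be a unit vector orthogonal to $v$. Put $u_i=n^{-2}t/(t\cdot e^*_i)$ if $|t\cdot e^*_i|\ge1/n$, and $u_i=n^{-2}e^*_i$ for the $O(1)$ remaining values of $i$. Then $u_i\cdot e^*_i=n^{-2}$, and the steps of the first kind have total length $O(n^{-1}\log n)$. Every point $v+\sum\pm u_i$ therefore has norm at most $A'=A+O(n^{-2}\log^2n)$. By convexity, an $n$-round maps $B_{A'}$ to a set containing $B_A$.

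Now play $\lceil n/\log^4n\rceil$ $n$-rounds for $n=2,3,\dots$ in turn. The total loss of radius is finite, so a large ball survives. On the other hand, $\sum(\kappa_i^*)^p\ge\sum_nn^{2-2p}/\log^4n=\infty$ for every $p<3/2$. Proposition \ref{realize} turns this sequence into a slab.
\end{proof}

\begin{proof}[Proof of Corollary \ref{metric}]
Fix $\alpha$. Call a sequence of sizes \emph{admissible} if some ball survives the corresponding moves in the directions $e_j$. Decreasing the sizes preserves admissibility, by Lemma \ref{moves}(ii). The sum of two admissible sequences is admissible, as we see by adding the bodies and their chords. So the $\ell\in\R$ for which $(\kappa_j)$ is admissible form a subgroup of $\R$. This subgroup is an $F_\sigma$ set, so by Steinhaus's theorem it is null or all of $\R$.

It is all of $\R$ if the sequence $1/(q_j\delta_j)$ is admissible. For the converse, split the indices into finitely many classes, in each of which successive denominators have ratio at least $4$. For each class, a nested interval argument gives an $\ell$ with $\|q_j\ell\|\ge1/4$ for all $j$ in the class. The sum of the resulting sequences $(\kappa_j)$ dominates $1/(4q_j\delta_j)$.

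Let $E_\tau$ be the set of $\alpha\notin\Q^d$ with $\dist(q\alpha,\Z^d)<q^{-\tau}$ for infinitely many $q$. On $E_1$ the sequence $1/(q_j\delta_j)$ does not tend to zero, so it is not admissible. Outside $E_\tau$, for any $\tau<1$, it is summable. By Jarn\'ik's theorem \cite{Jarnik}, $E_\tau$ has Hausdorff dimension $\min(d,\frac{d+1}{1+\tau})$. Let $\tau$ tend to $1$.
\end{proof}

\section{Concluding Remarks}

Kesten's condition is algebraic for two reasons. On a line, all moves act in the same direction, so their effects add. Moreover, the numbers $H_j$ are then bounded, so the integers $\nu_j$ must vanish once the sizes $\kappa_j$ are small. Proposition \ref{realize} shows that both features disappear when $d\ge2$. Any criterion for slabs must therefore decide, for an arbitrary sequence of chord moves, whether some ball survives it. In particular, no test that depends only on the sizes, up to summable errors, can be exact. The rounds above allow a ball to survive, while the same sizes in a constant direction do not.

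For several slabs, Theorem \ref{oren} is exact but less explicit than Theorem \ref{main}, because we have not reduced the variables $X_I$ to a list of numbers. Its proof uses only that $f$ is a step function with mean zero, so it applies equally to the discrepancy of any pattern in a codimension one cut-and-project set.

We leave two questions open. In dimension one, a pattern equivariant cochain with a bounded primitive has a weakly pattern equivariant primitive, and this is the link with cohomology in \cite{KS}. We do not know whether the bounded fields obtained here can always be taken weakly pattern equivariant. The second question is what replaces Theorem \ref{main} in higher codimension. There different faces of the window can produce oscillations in different directions at the same scale, so Proposition \ref{structure} has no direct analogue.

\end{document}
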